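\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat*{\section}{\centering\large\scshape}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{3pt}{}

\theoremstyle{definition}
\newtheorem{lm}{Lemma}[section]
\newtheorem{defn}[lm]{Definition}
\newtheorem{corr}[lm]{Corollary}
\newtheorem{rke}[lm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Kb}{\overline{K}}
\newcommand{\mub}{\overline{\mu}}
\newcommand{\nub}{\overline{\nu}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Minimal Pairs and Truncations by Euclidean Division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bengu\c s-Lasnier proved that the truncation of a valuation at an abstract key polynomial is the restriction of the valuation attached to a minimal pair. We derive this theorem, together with Novacoski's correspondence on which it rests, from Gauss's lemma and one euclidean division. The proof needs no graded algebra, no residue field and no case distinction, and it does not assume that the truncation is a valuation. We also give a shorter proof of the description of truncations by diskoids over henselian fields and in rank one.
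\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A valuation $\mu$ on a polynomial ring $K[X]$ over a field can be studied through polynomials or through their roots. The first method goes back to the key polynomials of MacLane \cite{Mac}, which Vaqui\'e \cite{Va1} extended to arbitrary valued fields. We use the variant from \cite{DMS} and \cite{NS}, that of abstract key polynomials. Such a polynomial $Q$ approximates $\mu$ by the \emph{truncation}
\[\mu_Q\Big(\sum_i f_iQ^i\Big)=\min_i\mu(f_iQ^i),\qquad f_i\in K[X],\ \deg f_i<\deg Q.\]
The second method is due to Alexandru, Popescu and Zaharescu \cite{AP}, \cite{APZ}. Extend $\mu$ to a valuation $\mub$ on $\Kb[X]$, where $\Kb$ is an algebraic closure of $K$, and let $\nu$ and $\nub$ be the restrictions of $\mub$ to $K$ and $\Kb$. A point $a\in\Kb$ and a value $\delta$ define the valuation
\[\nub_{a,\delta}\Big(\sum_i a_i(X-a)^i\Big)=\min_i\{\nub(a_i)+i\delta\},\qquad a_i\in\Kb.\]
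A minimal pair is a choice of $(a,\delta)$, with $\delta=\mub(X-a)$, in which $a$ has the least degree among the points that define this valuation.

Call a root $a$ of $Q$ \emph{optimising} if it maximises $\mub(X-a)$ among the roots of $Q$. The main theorem of Bengu\c s-Lasnier \cite[Introduction and Theorem 5.3]{BL} says that the two methods agree. Its first part is due to Novacoski \cite{Nov}.

\begin{thmA}\leavevmode
\begin{enumerate}
\item If $(a,\delta)$ is a minimal pair for $\mub$, then the minimal polynomial of $a$ over $K$ is an abstract key polynomial for $\mu$. Conversely, let $Q$ be an abstract key polynomial for $\mu$, let $a$ be any optimising root of $Q$, and put $\delta=\mub(X-a)$. Then $Q$ is the minimal polynomial of $a$, and $(a,\delta)$ is a minimal pair.
\item For $Q$, $a$ and $\delta$ as in the converse,
\[\nub_{a,\delta}\big|_{K[X]}=\mu_Q.\]
\end{enumerate}
\end{thmA}

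There is no hypothesis on $K$, on the rank of $\mu$ or on the type of the extension $\mu/\nu$. For residually transcendental extensions, versions of the second part go back to \cite[Theorem 2.1]{APZ} and \cite[Theorem 5.1]{PP}. We know of the following approaches to the general case.

\begin{itemize}[noitemsep]
\item[--] The proof in \cite{BL} takes from \cite{DMS} that $\mu_Q$ is a valuation and that its graded algebra is a polynomial ring. It then builds a morphism to the graded algebra of $\nub_{a,\delta}$ and shows that it is injective.
\item[--] Novacoski and Silva de Souza \cite[Theorem 3.1]{NSS} avoid graded algebras, but also start from the fact that $\mu_Q$ is a valuation. They treat the cases $\mu(Q)\in\nub(\Kb^\times)$ and $\mu(Q)\notin\nub(\Kb^\times)$ separately. In the first they construct a function $Q^e/h$, prove that its residue is transcendental for both valuations, and compare the valuations by means of the subfield $K(Q^e/h)$.
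\item[--] One can go through MacLane--Vaqui\'e key polynomials and the theorems that compare them with abstract ones and with minimal pairs; see \cite{Va2} and \cite[Section 2]{NNP}.
\end{itemize}

Our purpose is to show that one inequality replaces all of this. Divide $f=qQ+r$ with $\deg r<\deg Q$. Then
\[\nub_{a,\delta}(f)\le\nub(f(a))=\nub(r(a))=\nub_{a,\delta}(r).\]
So no cancellation occurs between $qQ$ and $r$, and the second part follows by induction on $\deg f$. Sections 1 to 4 contain the complete proof of both parts, starting from the axioms of a valuation. That $Q$ is irreducible and that $\mu_Q$ is a valuation come out as consequences.

The ingredients have precedents. Lemma \ref{roots} and the deduction of the first part from it are Novacoski's. The idea of reading that lemma off $f(X+T)$ is credited to Kuhlmann in \cite[Section 3]{BL}, and we only replace the Newton polygon used there by Gauss's lemma. The computation on linear factors in Lemma \ref{linear} also underlies \cite{APZ}, \cite{BL} and \cite{NSS}. Bounding a remainder by comparison with a larger valuation is a device of MacLane and Vaqui\'e (compare \cite[Theorem 1.15]{Va1}). Our contribution is to apply this device to $f\mapsto\nub(f(a))$, and to observe that nothing further is then needed.

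\medskip

In the last section we turn to the geometric form of the theorem, which \cite{BL} states as a conjecture and proves in two cases. Put $\Phi=\nub(\Kb^\times)=\mathbb{Q}\otimes\nu(K^\times)$.

\begin{thmB}
Assume that $(K,\nu)$ is henselian or of rank one. Let $Q$ be an abstract key polynomial for $\mu$ with an optimising root $a$ such that $\delta=\mub(X-a)\in\Phi$, and consider the \emph{diskoid}
\[\Delta=\{x\in\Kb;\ \nub(Q(x))\ge\mu(Q)\}.\]
\begin{enumerate}
\item The set $\Delta$ is a finite union of balls, and $\mu_Q(f)=\min_{x\in\Delta}\nub(f(x))$ for all $f\in K[X]$.
\item As $\mub$ and $Q$ vary with $\nub$ fixed, $\mu_Q\mapsto\Delta$ is a bijection from the residually transcendental extensions of $\nu$ to $K[X]$ onto the diskoids of this form.
\end{enumerate}
\end{thmB}

In rank one, the proof in \cite{BL} uses the henselization, its embedding in the completion, and the continuity of roots. We instead apply a crude estimate to the powers of $f$. This is the usual way of removing a constant from an inequality between multiplicative seminorms, as in \cite[\S1.3.1]{BGR}.

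\section{Preliminaries}

A \emph{valuation} on a domain is a map $V$ to $\Gamma\cup\{\infty\}$, where $\Gamma$ is a totally ordered abelian group, such that $V(uu')=V(u)+V(u')$, $V(u+u')\ge\min\{V(u),V(u')\}$, and $V(u)=\infty$ exactly when $u=0$. It extends to the field of fractions. Passing to the divisible hull, we assume that $\Gamma$ is divisible. The ultrametric inequality, applied to $u=u'+(u-u')$ and to $u'=u+(u'-u)$, gives
\begin{equation}\label{ultra}
V(u-u')\ge\gamma\implies\min\{\gamma,V(u)\}=\min\{\gamma,V(u')\}.
\end{equation}

\begin{lm}[Gauss]\label{gauss}
Let $(F,V)$ be a valued field and $\gamma\in\Gamma$. Then $V_\gamma(\sum_i b_iT^i)=\min_i\{V(b_i)+i\gamma\}$ is a valuation on $F[T]$.
\end{lm}

\begin{proof}
Only $V_\gamma(pp')\le V_\gamma(p)+V_\gamma(p')$ needs an argument, for non-zero $p=\sum b_iT^i$ and $p'=\sum b'_jT^j$. Let $i$ and $j$ be the least indices at which the two minima are attained. In the coefficient of $T^{i+j}$ in $pp'$, the term $b_ib'_j$ has smaller value than every other term. This coefficient therefore has value $V(b_i)+V(b'_j)$.
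\end{proof}

In particular $\nub_{a,\delta}$ is a valuation. We keep the notation $\mu,\mub,\nu,\nub$ of the introduction. Roots are taken in $\Kb$ and counted with multiplicity.

\section{Abstract Key Polynomials and their Roots}

The Hasse--Schmidt derivatives are defined by $f(X+T)=\sum_i\partial_if(X)\,T^i$. For non-zero $f\in K[X]$ put
\[\epsilon(f)=\max\Big\{\frac{\mu(f)-\mu(\partial_if)}{i};\ i\ge1,\ \partial_if\ne0\Big\},\]
with the convention $\max\emptyset=-\infty$.

\begin{defn}
A monic non-constant $Q\in K[X]$ is an \emph{abstract key polynomial} for $\mu$ if $\epsilon(g)<\epsilon(Q)$ for all non-zero $g\in K[X]$ with $\deg g<\deg Q$.
\end{defn}

\begin{lm}[{\cite[Proposition 3.1]{Nov}}]\label{roots}
For non-zero $f\in K[X]$ we have $\epsilon(f)=\max\{\mub(X-c);\ f(c)=0\}$.
\end{lm}

\begin{proof}
We may assume that $f$ is not constant. In $\Kb(X)[T]$ we have
\[1+\sum_{i\ge1}\frac{\partial_if}{f}\,T^i=\frac{f(X+T)}{f(X)}=\prod_{f(c)=0}\Big(1+\frac{T}{X-c}\Big).\]
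Apply the valuation $V_\gamma$ of Lemma \ref{gauss}, with $V=\mub$. The left side has value $0$ if and only if $\gamma\ge\epsilon(f)$. The factors on the right have values $\min\{0,\gamma-\mub(X-c)\}\le0$, so their product has value $0$ if and only if $\gamma\ge\max_c\mub(X-c)$. Since $\gamma\in\Gamma$ is arbitrary, the two bounds are equal.
\end{proof}

\section{Minimal Pairs}

Fix $a\in\Kb$, and write $\delta=\mub(X-a)$ and $w=\nub_{a,\delta}$.

\begin{defn}[{\cite[Definition 4.6]{BL}}]
The pair $(a,\delta)$ is a \emph{minimal pair} for $\mub$ if $\nub(a-c)<\delta$ for all $c\in\Kb$ with $\deg_Kc<\deg_Ka$.
\end{defn}

\begin{lm}\label{linear}
Let $g$ denote a non-zero polynomial in $K[X]$.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item We have $w(g)=\mu(g)$ if and only if $\epsilon(g)\le\delta$.
\item If $\epsilon(g)<\delta$, then $w(g)=\nub(g(a))$.
\item The pair $(a,\delta)$ is minimal if and only if $\epsilon(g)<\delta$ for all $g$ with $\deg g<\deg_Ka$.
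\end{enumerate}
\end{lm}

\begin{proof}
For $c\in\Kb$ we have $X-c=(X-a)+(a-c)$. The definition of $w$ and \eqref{ultra} give
\[w(X-c)=\min\{\delta,\nub(a-c)\}=\min\{\delta,\mub(X-c)\}.\]
Thus $w(X-c)\le\mub(X-c)$, with equality exactly when $\mub(X-c)\le\delta$. Moreover $\mub(X-c)<\delta$ if and only if $\nub(a-c)<\delta$, and in that case $w(X-c)=\nub(a-c)$. Summing over the roots of $g$ and using Lemma \ref{roots}, we obtain (i) and (ii). The same equivalence gives (iii), because the elements of degree less than $\deg_Ka$ are exactly the roots of the polynomials $g$ with $\deg g<\deg_Ka$.
\end{proof}

\section{Correspondence between Minimal Pairs and Truncations}

We prove Theorem A in two steps, one for each part.

\subsection{Step 1.}

Let $(a,\delta)$ be a minimal pair and $Q$ the minimal polynomial of $a$. For non-zero $g\in K[X]$ with $\deg g<\deg Q$, Lemmas \ref{linear}(iii) and \ref{roots} give $\epsilon(g)<\delta\le\epsilon(Q)$. So $Q$ is an abstract key polynomial.

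Conversely, let $Q$ be an abstract key polynomial and $a$ an optimising root, so that $\epsilon(Q)=\delta$ by Lemma \ref{roots}. The minimal polynomial $P$ of $a$ divides $Q$ and satisfies $\epsilon(P)\ge\delta$. Hence $\deg P\ge\deg Q$, and $P=Q$. By Lemma \ref{linear}(iii), the pair $(a,\delta)$ is minimal.

\subsection{Step 2.}

Keep $Q$ and $a$ as in the converse. Take $f\in K[X]$ and write $f=qQ+r$ with $\deg r<\deg Q$. We have $\epsilon(Q)=\delta$, and either $r=0$ or $\epsilon(r)<\delta$. Lemma \ref{linear} therefore gives
\[w(Q)=\mu(Q),\qquad w(r)=\mu(r)=\nub(r(a)).\]
Since $f(a)$ is the constant term of the expansion of $f$ in powers of $X-a$, and $Q(a)=0$,
\[w(f)\le\nub(f(a))=\nub(r(a))=w(r).\]
It follows that $w(qQ)=w(f-r)\ge w(f)$ as well. Together with the ultrametric inequality for $f=qQ+r$, this yields
\[w(f)=\min\{w(r),w(qQ)\}=\min\{\mu(r),\ \mu(Q)+w(q)\}.\]
By its definition, the truncation obeys the same recursion:
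\[\mu_Q(f)=\min\{\mu(r),\ \mu(Q)+\mu_Q(q)\}.\]
Induction on $\deg f$, starting from $f=0$, gives $w(f)=\mu_Q(f)$. This proves Theorem A. \qed

\begin{rke}
The second part holds only for optimising roots: by Lemma \ref{linear}(i), the equality $w(Q)=\mu(Q)$ already forces $\epsilon(Q)\le\mub(X-a)$.
\end{rke}

\subsection{Application to graded algebras.}

The remaining assertion of \cite[Theorem 5.3]{BL} is now formal.

\begin{corr}
The truncation $\mu_Q$ is a valuation, and $\mathrm{in}_{\mu_Q}(f)\mapsto\mathrm{in}_w(f)$ defines an injective morphism of graded algebras $\mathrm{gr}_{\mu_Q}(K[X])\to\mathrm{gr}_w(\Kb[X])$.
\end{corr}

\begin{proof}
The restriction of a valuation is a valuation. In either graded algebra, the component of degree $\gamma$ consists of the polynomials of value $\ge\gamma$ modulo those of value $>\gamma$, and the inclusion $K[X]\subseteq\Kb[X]$ preserves values.
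\end{proof}

\section{Diskoids}

This section proves Theorem B. The first two lemmas are known (see \cite{Ru} and \cite[Section 6]{BL}) and hold over any valued field. We obtain both from one formula.

\subsection{Balls.}

For $c\in\Kb$ and $\lambda\in\Phi$, put $D(c,\lambda)=\{x\in\Kb;\ \nub(x-c)\ge\lambda\}$. Let $f\in\Kb[X]$ be non-zero and $x\in D(c,\lambda)$. Then
\begin{equation}\label{generic}
\nub(x-b)\le\lambda\text{ for all roots $b$ of $f$}\implies\nub(f(x))=\nub_{c,\lambda}(f).
\end{equation}
Indeed, \eqref{ultra} then gives $\nub(x-b)=\min\{\lambda,\nub(c-b)\}=\nub_{c,\lambda}(X-b)$ for each root $b$.

\begin{lm}\label{ball}
For all $f\in\Kb[X]$ we have $\nub_{c,\lambda}(f)=\min_{x\in D(c,\lambda)}\nub(f(x))$.
\end{lm}

\begin{proof}
Assume $f\ne0$. Expanding $f$ in powers of $X-c$ shows that $\nub(f(x))\ge\nub_{c,\lambda}(f)$ on the ball. Choose $d\in\Kb$ of value $\lambda$, and consider the points $x=c+du$, where $u$ runs through representatives of the residue field of $\nub$. This field is algebraically closed, so there are infinitely many such points. Their differences have value $\lambda$, so each root $b$ of $f$ satisfies $\nub(x-b)>\lambda$ for at most one of them. Hence \eqref{generic} applies to one of these points.
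\end{proof}

\subsection{Decomposition into balls.}

Let $Q$, $a$, $\delta$ and $\Delta$ be as in Theorem B. By Theorem A, $\mu_Q$ is the restriction of $w=\nub_{a,\delta}$. Its finite values, including $\mu(Q)$, thus lie in $\Phi$. We say that a root $c$ of $Q$ is \emph{nearest} to $x\in\Kb$ if it maximises $\nub(x-c)$.

\begin{lm}\label{dec}
There are radii $\delta_c\in\Phi$, with $\delta_a=\delta$, such that $\Delta=\bigcup_{Q(c)=0}D(c,\delta_c)$. Moreover, if $x\in\Delta$ and $c$ is a root nearest to $x$, then $x\in D(c,\delta_c)$.
\end{lm}

\begin{proof}
For a root $c$, the map $\lambda\mapsto\nub_{c,\lambda}(Q)=\min_{i\ge1}\{\nub(\partial_iQ(c))+i\lambda\}$ is a minimum of finitely many increasing bijections of the divisible group $\Phi$. It is therefore an increasing bijection. Let $\delta_c$ be the preimage of $\mu(Q)$. Then $\delta_a=\delta$, and $D(c,\delta_c)\subseteq\Delta$ by Lemma \ref{ball}.

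Now let $c$ be a root nearest to $x\in\Delta$. We may assume $x\ne c$, and we put $\lambda=\nub(x-c)$. By \eqref{generic}, $\nub_{c,\lambda}(Q)=\nub(Q(x))\ge\mu(Q)$, so $\lambda\ge\delta_c$.
\end{proof}

As $D(a,\delta)\subseteq\Delta$, Lemma \ref{ball} shows that $\nub(f(x))$ takes the value $\mu_Q(f)$ at some point of $\Delta$. To prove the first part of Theorem B, it remains to show that
\begin{equation}\label{lower}
\nub(f(x))\ge\mu_Q(f)\qquad\text{for all }x\in\Delta,\ f\in K[X].
\end{equation}

\subsection{The henselian case.}

Here $\nub$ is the only extension of $\nu$ to $\Kb$, so it is invariant under $\mathrm{Aut}_K(\Kb)$. Replacing $x$ by a conjugate thus changes neither $\nub(Q(x))$ nor $\nub(f(x))$. Since $Q$ is irreducible, its roots are conjugate, and we may assume that $a$ is a root nearest to $x$. Then $x\in D(a,\delta)$ by Lemma \ref{dec}, and \eqref{lower} follows from Lemma \ref{ball}.

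\subsection{The rank one case.}

Here we may assume $\Phi\subseteq\mathbb{R}$. Put $n=\deg Q$, fix $x\in\Delta$, and choose a real number $C\ge0$ with $\nub(x-a)\ge\delta-C$. For $g\in K[X]$ of degree less than $n$, the expansion in powers of $X-a$ gives
\[\nub(g(x))\ge w(g)-nC=\mu(g)-nC.\]
Apply this to the coefficients of the $Q$-expansion of $f$. Since $\nub(Q(x))\ge\mu(Q)$, we get
\[\nub(f(x))\ge\mu_Q(f)-nC\qquad\text{for all }f\in K[X].\]
The constant does not depend on $f$, and $\mu_Q$ is a valuation. Replacing $f$ by $f^N$ and dividing by $N$ gives $\nub(f(x))\ge\mu_Q(f)-nC/N$ for every $N\ge1$. This proves \eqref{lower}.

\subsection{The bijection.}

In both cases $\Delta$ determines $\mu_Q$, by the first part. Conversely $\mu_Q$ determines $\Delta$, because
\[\Delta=\{x\in\Kb;\ \nub(f(x))\ge\mu_Q(f)\text{ for all }f\in K[X]\}.\]
One inclusion is \eqref{lower}, and the other follows by taking $f=Q$.

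It remains to identify the valuations $\mu_Q$ that occur. Like \cite{BL}, we quote for this the classical description from \cite{AP} and \cite{APZ}: for a fixed extension $\nub$ of $\nu$, the residually transcendental extensions of $\nu$ to $K[X]$ are exactly the restrictions of the valuations $\nub_{a,\delta}$ with $a\in\Kb$ and $\delta\in\Phi$. By Theorem A, each of our $\mu_Q$ has this form.

Conversely, take $\mub=\nub_{a,\delta}$ with $\delta\in\Phi$. By Lemma \ref{ball} it depends only on $D(a,\delta)$, so we may choose $a$ of least degree in this ball. Then $(a,\delta)$ is a minimal pair for $\mub$. Since $\mub(X-c)\le\delta$ for all $c\in\Kb$, the point $a$ is an optimising root of its minimal polynomial $Q$. By Theorem A, $Q$ is an abstract key polynomial and $\mub|_{K[X]}=\mu_Q$. This proves Theorem B. \qed

\begin{rke}
The hypothesis on $(K,\nu)$ in Theorem B cannot simply be dropped. Let $K=\mathbb{C}(t,s)\subseteq\mathbb{C}((t))((s))$ carry the natural valuation of rank two. Take $a=\sqrt{1+t}\in1+t\,\mathbb{C}[[t]]$, an extension $\nub$ that agrees with this valuation on $K(a)$, and $\mub=\nub_{a,\delta}$ with $\delta=\nu(s)$. An element of $K\cap D(a,\delta)$ would reduce modulo $s$ to $a\notin\mathbb{C}(t)$, which is impossible. So $(a,\delta)$ is minimal and $Q=X^2-1-t$ is an abstract key polynomial. The root $-a$ lies in $\Delta$, but
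\[\nub(-a-1)=0<\nu(t)=\mu_Q(X-1).\]
Key polynomials that factor over the henselization, as this one does, already appear in \cite[Section 8]{NN1}. For a parametrisation by diskoids over general valued fields, see \cite{NN2}.
\end{rke}

\end{document}
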